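# Negative response of arbitrary order with cascaded optical cavities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present a passive protocol in which the output intensity tends to zero as the input intensity grows without bound. A traveling wave field crosses $k$ lossy cavities, each containing one three-level atom in a lambda configuration, and the control fields are split from the same input. Only the light whose polarization has been rotated by each atom is passed on. From the master equation, with no truncation or mean-field approximation, we prove that the output flux falls as $\Phi^{-(2k-1)}$ with the input flux $\Phi$. With ground-state dephasing or relaxation the law becomes $\Phi^{-(2k-2)}$. Both exponents are exact and hold at any nonzero cooperativity. The depth of the negative response is thus 100%, with one atom in the first case and two in the second. If the ground-state population relaxes, the same chain can transmit weak light with efficiency arbitrarily close to one.

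## I. Introduction

A system shows negative response when a stronger input produces a weaker output. A familiar example is cooling by heating [1,2]. For light intensity, de Assis, Villas-Boas and de Almeida [3] proposed to split one beam into the probe and control fields of a lambda atom in a cavity. They found numerically that the transmitted intensity drops by up to about 95%, a value approached for cooperativities above 200. The drop occupies a finite window of inputs, after which the output recovers and eventually grows linearly.

Related behavior occurs elsewhere. A hard-sphere model of dissipative Rydberg media predicts an output with a local maximum and a nonzero high-intensity limit [4]. Semiclassical coherent perfect absorption in a cavity of lambda atoms cancels the output at particular input intensities [5]. Optical limiters reduce their transmittance through classical nonlinear or thermal effects [6,7]. Closest to our mechanism is coherent population trapping, by which the fluorescence of a free atom falls as the inverse of the laser intensity when the two-photon detuning is fixed [8,9]. Ground-state decoherence replaces this decrease by a constant floor.

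In this paper we obtain a negative response that is complete, persists to arbitrarily large inputs, and can be made steeper than any prescribed power. It needs no strong coupling and survives ground-state decoherence. We combine the split beam of Ref. [3] with three known ideas: single-atom electromagnetically induced transparency (EIT) [10], detection at the dark port of a polarization interferometer [11], and the dark-state polariton [12]. The main new step is a bound on the light leaving one atom-cavity system when it is fed with the nonclassical output of another. To our knowledge, neither this bound nor the resulting power laws have been given before. As in Ref. [3], the motivation is to shield single-photon detectors from bright light, which can be used to control their clicks [13]. A useful shield must also let faint signals through, and we show that ours can.

## II. Model

A coherent field of amplitude $\varepsilon$ and photon flux $\Phi=\varepsilon^2$ meets a beam splitter with transmission coefficient $0<t<1$. The reflected part is divided into $k$ control beams with Rabi frequencies $\Omega_j=\lambda_j\varepsilon$, where the $\lambda_j>0$ are fixed. The transmitted part crosses $k$ identical cells.

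Each cell is a single-sided cavity with two degenerate, linearly polarized modes $u$ and $v$, both with field decay rate $\kappa$. The atomic transition $|1\rangle\leftrightarrow|3\rangle$ couples only to the circular mode $a=(u+v)/\sqrt2$, and the control drives $|2\rangle\leftrightarrow|3\rangle$. Light enters through $u$. A polarizer discards the reflected $u$ component and sends the $v$ component, through an isolator and a wave plate, into the mode $u$ of the next cell.

We omit the cell index $j$ when possible and write $b=v_{j-1}$. For the first cell, $b=v_0$ is a number with $2\kappa|v_0|^2=t^2\Phi$. With $\hbar=1$ and $\sigma_{mn}=|m\rangle\langle n|$, the Hamiltonian in the rotating frame is $H=\sum_jH_j$, where

$$H_j=\Delta\sigma_{33}+\delta\sigma_{22}-\Delta_p(u^\dagger u+v^\dagger v)+\left(ga\sigma_{31}+\Omega\sigma_{32}+i\kappa b^\dagger u+h.c.\right).\tag{1}$$

The cascaded master equation [14] is

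$$\begin{aligned}\frac{d\rho}{dt}=-i[H,\rho]+\kappa\mathcal D[v_k]+\sum_j\big\{&\kappa\mathcal D[u+b]+\Gamma_{31}\mathcal D[\sigma_{13}]+\Gamma_{32}\mathcal D[\sigma_{23}]\\&+\Gamma_{21}\mathcal D[\sigma_{12}]+\gamma_2\mathcal D[\sigma_{22}]+\gamma_3\mathcal D[\sigma_{33}]\big\}_j,\end{aligned}\tag{2}$$

with $\mathcal D[A]=2A\rho A^\dagger-A^\dagger A\rho-\rho A^\dagger A$. The atomic damping is that of Ref. [3], with an optional relaxation $|2\rangle\to|1\rangle$ added. We require $g,\kappa,\Gamma_{31}>0$, while the other rates may vanish. We define

$$\Gamma=\Gamma_{31}+\Gamma_{32}+\gamma_3,\qquad\gamma=\Gamma_{21}+\gamma_2,\qquad C=\frac{g^2}{2\kappa\Gamma}.$$

The flux leaving cell $j$ is $J_j=2\kappa\langle v_j^\dagger v_j\rangle$. The output of the device is $J_k$, and $J_0=t^2\Phi$.

Averages are taken in a steady state with finite photon-number moments. Such states exist: the linear network is stable and the atomic operators are bounded, so the moments remain bounded in time and the time averages of $\rho$ have limit points. Our results hold for every such state, so uniqueness is not needed.

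Let $\dot X$ denote the adjoint generator of Eq. (2) applied to $X$, so that $\langle\dot X\rangle=0$. Writing the dissipator as $\sum_Ac_A\mathcal D[A]$, we have the product rule [15]

$$(X^\dagger Y)^{\boldsymbol\cdot}=\dot X^\dagger Y+X^\dagger\dot Y+2\sum_Ac_A[A,X]^\dagger[A,Y].\tag{3}$$

Products of annihilation operators commute with every $A$, so the last term vanishes when $X$ or $Y$ is such a product.

Set $P=\sigma_{13}$, $S=\sigma_{12}$, $Q=\sigma_{22}+\sigma_{33}$, and $\tilde\kappa=\kappa-i\Delta_p$, $\tilde\Gamma=\Gamma+i\Delta$, $\tilde\gamma=\gamma+i\delta$. The equations of motion are

$$\dot v=-\tilde\kappa v-igP/\sqrt2,\tag{4a}$$

$$\dot a=-\tilde\kappa a-\sqrt2\kappa b-igP,\tag{4b}$$

$$\dot P=-\tilde\Gamma P-i\Omega S-ig(1-\sigma_{22}-2\sigma_{33})a,\tag{4c}$$

$$\dot S=-\tilde\gamma S-i\Omega P+ig\sigma_{32}a,\tag{4d}$$

$$\dot\sigma_{23}=-(\tilde\Gamma+\tilde\gamma^*)\sigma_{23}-i\Omega(\sigma_{22}-\sigma_{33})-igS^\dagger a,\tag{4e}$$

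$$\dot Q=-2\Gamma_{31}\sigma_{33}-2\Gamma_{21}\sigma_{22}+ig(a^\dagger P-P^\dagger a).\tag{4f}$$

We use the notation $\|X\|=\langle X^\dagger X\rangle^{1/2}$, for which $|\langle X^\dagger Y\rangle|\le\|X\|\|Y\|$, and we put $p=\langle\sigma_{33}\rangle$ and $q=\langle\sigma_{22}\rangle$. Stationarity of $u^\dagger u+v^\dagger v+Q$ gives the flux balance

$$J_{j-1}=J_j+2\kappa\|u+b\|^2+2\Gamma_{31}p+2\Gamma_{21}q.\tag{5}$$

One further tool is used repeatedly. If $\dot X=-zX+F$ with $\mathrm{Re}\,z>0$, Eq. (3) gives $\mathrm{Re}\,z\,\|X\|^2=\mathrm{Re}\langle X^\dagger F\rangle+\sum_Ac_A\|[A,X]\|^2$. Hence

$$\|X\|\le\frac{\|F\|}{\mathrm{Re}\,z}+\left(\frac{\sum_Ac_A\|[A,X]\|^2}{\mathrm{Re}\,z}\right)^{1/2}.\tag{6}$$

Equation (6) shows why the readout must be changed. Let $\alpha\propto\varepsilon$ be the empty-cavity amplitude in the setup of Ref. [3]. Taking $X=a-\alpha$ gives $\|a\|\ge|\alpha|-g/\kappa$, so direct transmission eventually grows in proportion to $\Phi$ for any parameters. In our cell, by contrast, the atom is the only source of $v$. Weak light acquires a phase $\pi$ in the mode $a$ and has its polarization rotated. Strong light makes the atom transparent and switches the rotation off.

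## III. Results

Our main result is the following. Suppose that $\gamma$ and $\delta$ are not both zero. For every $k\ge1$ and every $C>0$ there are positive constants $K_\pm$ and $\Phi_1$ such that, for all $\Phi\ge\Phi_1$,

$$K_-\Phi^{-\nu}\le J_k\le K_+\Phi^{-\nu},\qquad\nu=\begin{cases}2k-1,&\gamma=0,\\2k-2,&\gamma>0.\end{cases}\tag{7}$$

At every input strength, moreover,

$$J_1\le\frac{g^2}{\kappa},\qquad J_j\le\min\left\{1,\frac{\Omega_*^4}{\Omega_j^4}\right\}J_{j-1}\quad(j\ge2),\tag{8}$$

where $\Omega_*$ depends only on $g$, the damping rates and the detunings. Finally, if $\Gamma_{21}>0$ and $\Delta=\Delta_p=0$, the transmission of weak light obeys

$$\liminf_{\Phi\to0}\frac{J_k}{\Phi}\ge t^2\left(\frac{2C}{1+2C}\right)^{2k}.\tag{9}$$

Reference [3] measures the effect by $\mathcal R=(J_{\max}-J_{\min})/J_{\max}\times100\%$. Since our output has no final rise, we take $J_{\max}$ as its peak value and $J_{\min}$ as its infimum at larger inputs. Equation (7) then gives $\mathcal R=100\%$ whenever $\nu>0$. It also shows that, from any $\Phi\ge\Phi_1$, multiplying the input by $(2K_+/K_-)^{1/\nu}$ or more at least halves the output.

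We now prove Eqs. (7)–(9). The letter $K$ denotes positive constants that may change from line to line.

*A cell with arbitrary input.* Let $\beta=\|b\|$ and $h=\sqrt{\kappa/\Gamma_{31}}$. Equation (5) gives $J_j\le J_{j-1}$ and $\sqrt p\le h\beta$. Since $\sqrt2a=(u+b)+v-b$, it also gives $\|a\|\le2\beta$. The average of Eq. (4e) implies $\Omega(q-p)\le\sqrt q\,(|\tilde\Gamma+\tilde\gamma^*|\sqrt p+g\|a\|)$, and therefore

$$\sqrt q\le\sqrt p+\left(|\tilde\Gamma+\tilde\gamma^*|h+2g\right)\beta/\Omega.\tag{10}$$

Applying Eq. (6) to Eq. (4a) yields $J_j\le g^2p/\kappa$, which proves the first bound in Eq. (8).

Now consider the polariton $w=v-gS/(\sqrt2\Omega)$. The terms in $P$ cancel between Eqs. (4a) and (4d), leaving

$$\dot w=-\tilde\kappa w+\frac{g}{\sqrt2\Omega}\left[(\tilde\gamma-\tilde\kappa)S-ig\sigma_{32}a\right].$$

The only jump operators that fail to commute with $w$ are $\sigma_{23}$ and $\sigma_{22}$, for which $[\sigma_{23},S]=-P$ and $[\sigma_{22},S]=-S$. Equation (6) and the triangle inequality give

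$$\|v\|\le\frac{g}{\sqrt2\Omega}\left[\left(1+\frac{|\tilde\gamma-\tilde\kappa|}{\kappa}\right)\sqrt q+\frac g\kappa\|\sigma_{22}a\|+\sqrt{\frac{\Gamma_{32}p+\gamma_2q}{\kappa}}\right].\tag{11}$$

For $\Omega\ge|\tilde\Gamma+\tilde\gamma^*|+2g/h$, Eq. (10) gives $\sqrt q\le2h\beta$. Inserting this in Eq. (11), and using $J_j\le J_{j-1}$ for smaller $\Omega$, we obtain an explicit bound that is independent of the statistics and spectrum of the incoming light:

$$J_j\le(\Omega_0/\Omega_j)^2J_{j-1},\tag{12}$$

$$\Omega_0=\max\left\{|\tilde\Gamma+\tilde\gamma^*|+\frac{2g}{h},\ \frac{g}{\sqrt2}\left[2h\left(1+\frac{|\tilde\gamma-\tilde\kappa|}{\kappa}\right)+\frac{2g}{\kappa}+h\sqrt{\frac{\Gamma_{32}+4\gamma_2}{\kappa}}\right]\right\}.$$

*A cell fed by another cell.* For $j\ge2$ we show that the bracket in Eq. (11) is $O(\beta/\Omega)$. In this step all constants depend only on $g$, the rates and the detunings.

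We have $\dot b=-\tilde\kappa b-igP'/\sqrt2$, where $P'$ belongs to the preceding atom. Equations (3) and (6) give, for $m+l\ge2$,

$$\|a^mb^l\|\le K\left(\|a^{m-1}b^{l+1}\|+\|a^{m-1}b^l\|+\|a^mb^{l-1}\|\right),$$

where terms with a negative exponent are absent. Induction on $m+l$, and on $m$ at fixed degree, shows that $\|a^mb^l\|=O(\beta)$ for $m+l\ge1$.

Let $n=a^\dagger a$, and let $Y$ be any of $1$, $b$, $a$. Using $\|nY\|^2=\|a^2Y\|^2+\|aY\|^2$ and $\sqrt p\le h\beta$, we find

$$\|aY\|,\ \|bY\|,\ \|a\dot Y\|,\ \|(n+1)\sigma_{33}Y\|=O(\beta).\tag{13}$$

Since $Y$ commutes with all jump operators, Eq. (3) gives, for any $X$,

$$\langle Y^\dagger\dot XY\rangle+\langle\dot Y^\dagger XY\rangle+\langle Y^\dagger X\dot Y\rangle=0.\tag{14}$$

We first take $X=a^\dagger S$, for which

$$\dot X=-i\Omega a^\dagger P-(\tilde\kappa^*+\tilde\gamma)a^\dagger S-\sqrt2\kappa b^\dagger S+ig(n+1)\sigma_{32}.$$

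Note that $\|SY\|=\|\sigma_{32}Y\|\le\|QY\|$, $\|S\dot Y\|\le\|Q\dot Y\|$ and $\sigma_{32}=\sigma_{33}\sigma_{32}$. By the Cauchy–Schwarz inequality, every term of Eq. (14) except the one containing $\Omega$ is bounded by a constant times a norm in Eq. (13) times $\|QY\|$ or $\|Q\dot Y\|$. Thus

$$\Omega|\langle Y^\dagger a^\dagger PY\rangle|\le K\beta\left(\|QY\|+\|Q\dot Y\|\right).$$

Taking next $X=Q$ in Eq. (14), and using Eq. (4f), we obtain

$$\Gamma_{31}\|\sigma_{33}Y\|^2-\mathrm{Re}\langle Y^\dagger Q\dot Y\rangle\le\frac{K\beta}{\Omega}\left(\|QY\|+\|Q\dot Y\|\right).\tag{15}$$

We use this inequality three times.

1. For $Y=1$ it reads $\Gamma_{31}p\le K\beta\|Q\|/\Omega$. With Eq. (10) and $\|Q\|^2=p+q$, we get $\|Q\|^2\le K(\beta/\Omega)(\|Q\|+\beta/\Omega)$. Hence $\|Q\|=O(\beta/\Omega)$.
2. For $Y=b$ we have $\|Q(\dot b+\tilde\kappa b)\|\le g\|Q\|/\sqrt2=O(\beta/\Omega)$. Equation (15) becomes $\kappa\|Qb\|^2\le K(\beta/\Omega)(\|Qb\|+\beta/\Omega)$. Hence $\|Qb\|=O(\beta/\Omega)$.
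3. For $Y=a$, the identity $QP=0$ gives $Q(\dot a+\tilde\kappa a)=-\sqrt2\kappa Qb$, whose norm is $O(\beta/\Omega)$. The argument of item 2 then applies to $\|Qa\|$.

We conclude from these estimates and Eq. (11) that

$$\|Q\|,\ \|Qa\|=O(\beta/\Omega),\qquad\|v\|=O(\beta/\Omega^2).\tag{16}$$

This completes the proof of Eq. (8).

*The first cell.* Here the probe and the control are both strong, and a separate argument is needed. From now on, constants may also depend on $t$, $k$ and the $\lambda_j$.

Write $a=\alpha+\tilde a$ with $\alpha=-\sqrt2\kappa v_0/\tilde\kappa$, choosing the overall phase so that $\alpha>0$. Then $\dot{\tilde a}=-\tilde\kappa\tilde a-igP$, and Eq. (6) gives

$$\|\tilde a\|\le g\sqrt p/\kappa,\qquad\|\tilde a^m\|\le(g/\kappa)\|\tilde a^{m-1}\|.\tag{17}$$

Define $W$ and $\theta$ by $g\alpha=W\cos\theta$ and $\Omega_1=W\sin\theta$. Then $W\propto\varepsilon$, while $\theta\in(0,\pi/2)$ is fixed. The bright and dark states are

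$$|B\rangle=\cos\theta|1\rangle+\sin\theta|2\rangle,\qquad|D\rangle=\sin\theta|1\rangle-\cos\theta|2\rangle.$$

With $V=\sigma_{B3}+\sigma_{3B}$, any operator of this atom obeys

$$\dot X=iW[V,X]+\mathcal L_0X+ig[\tilde a\sigma_{31}+\tilde a^\dagger\sigma_{13},X],\tag{18}$$

where $\mathcal L_0$ contains the atomic detunings and damping and does not depend on $\varepsilon$.

For $X=\sigma_{D3}$ or $\sigma_{B3}$, the operator $\mathcal L_0X$ is a combination of $\sigma_{13}$ and $\sigma_{23}$, and $[\sigma_{13},X]=0$. The last two terms of Eq. (18) therefore average to $O(\sqrt p)$. Since $[V,\sigma_{D3}]=-\sigma_{DB}$ and $[V,\sigma_{B3}]=\sigma_{33}-\sigma_{BB}$,

$$\langle\sigma_{DB}\rangle=O(\sqrt p/W),\qquad\langle\sigma_{BB}\rangle=p+O(\sqrt p/W).\tag{19}$$

Equation (18) also gives

$$\dot\sigma_{DB}=-iW\sigma_{D3}+\mathcal L_0\sigma_{DB}+ig\left(\sin\theta\,\tilde a\sigma_{3B}-\cos\theta\,\tilde a^\dagger\sigma_{D3}\right).\tag{20}$$

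By Eq. (17), every term of $(\tilde a^\dagger\sigma_{DB})^{\boldsymbol\cdot}$ other than $-iW\tilde a^\dagger\sigma_{D3}$ has average $O(\sqrt p)$. Hence $\langle\tilde a^\dagger\sigma_{D3}\rangle=O(\sqrt p/W)$.

The dark population obeys

$$\dot\sigma_{DD}=2\Gamma_D\sigma_{33}+\mathcal L_\gamma\sigma_{DD}-i\delta\sin\theta\cos\theta\,(\sigma_{BD}-\sigma_{DB})+ig\sin\theta\,(\tilde a\sigma_{3D}-\tilde a^\dagger\sigma_{D3}).$$

Here $\Gamma_D=\Gamma_{31}\sin^2\theta+\Gamma_{32}\cos^2\theta>0$, and $\mathcal L_\gamma$ is the part of $\mathcal L_0$ containing $\Gamma_{21}$ and $\gamma_2$. Averaging, we find

$$2\Gamma_Dp=-\langle\mathcal L_\gamma\sigma_{DD}\rangle+O(\sqrt p/W).\tag{21}$$

As $|\langle\mathcal L_\gamma\sigma_{DD}\rangle|\le4\gamma$, it follows that $p=O(\gamma+W^{-2})$, and so $J_1=O(\gamma+1/\Phi)$. Together with Eq. (8), this proves the upper bound in Eq. (7).

*The lower bound.* We use a Hermitian operator $Z$ of the first cell and a number $z\ge0$ with the properties

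$$\|Z\|=O(1),\qquad\|\dot Z+zZ\|=O(1/\varepsilon),\qquad|\langle Zv_1\rangle|\ge K\|v_1\|.\tag{22}$$

If $\gamma=0$, we take $Z=1$ and $z=0$. In this case

$$\mathcal L_0\sigma_{DB}=i\delta\left[\cos2\theta\,\sigma_{DB}+\sin\theta\cos\theta\,(\sigma_{DD}-\sigma_{BB})\right]+(\Gamma_{31}-\Gamma_{32})\sin2\theta\,\sigma_{33}.$$

Both $p$ and $\langle\sigma_{BB}\rangle$ are $O(W^{-2})$, so Eq. (20) gives $\langle\sigma_{D3}\rangle=\delta\sin\theta\cos\theta/W+O(W^{-2})$. Also $|\langle\sigma_{B3}\rangle|\le(p\langle\sigma_{BB}\rangle)^{1/2}=O(W^{-2})$. Inserting $P=\cos\theta\,\sigma_{B3}+\sin\theta\,\sigma_{D3}$ in Eq. (4a) yields

$$\langle v_1\rangle=-\frac{ig\delta\sin^2\theta\cos\theta}{\sqrt2\tilde\kappa W}+O(W^{-2}).\tag{23}$$

Since $\delta\ne0$, Eq. (22) holds and $\|v_1\|$ is exactly of order $1/\varepsilon$.

If $\gamma>0$, then $p$ stays bounded away from zero at large $\varepsilon$. Otherwise, by Eq. (19), the atom would approach $|D\rangle$ along a sequence of inputs. The right side of Eq. (21) would then tend to $2\Gamma_{21}\cos^4\theta+2\gamma_2\sin^2\theta\cos^2\theta>0$ while the left side vanished.

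In this case Eq. (18) gives $\dot V=-zV+i[G,V]$, where $z=\Gamma+\gamma\sin^2\theta$ and

$$G=\Delta\sigma_{33}+\delta\sigma_{22}+g(\tilde a\sigma_{31}+\tilde a^\dagger\sigma_{13})+i\gamma\sin\theta\cos\theta\,(\sigma_{BD}-\sigma_{DB}).$$

We take $Z=V+G/W$. The operator $\dot G-iW[V,G]$ is a polynomial in $\tilde a$ and $\tilde a^\dagger$ whose atomic coefficients do not depend on $\varepsilon$. Its norm and that of $G$ are bounded by Eq. (17). The commutators cancel in $\dot Z$, which proves the first two properties in Eq. (22). Stationarity of $Zv_1$, with $VP=\cos\theta\,\sigma_{33}$, gives

$$(\tilde\kappa+z)\langle Zv_1\rangle=-igp\cos\theta/\sqrt2+O(1/\varepsilon).$$

This proves the third property and shows that $\|v_1\|$ is exactly of order one.

We now follow this correlation along the chain. Let $X$ be one of $v,a,P,S$ in a cell $j\ge2$. Each jump operator commutes with $Z$ or with $X$, so Eqs. (3) and (22) give

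$$\langle Z(\dot X-zX)\rangle=O(\|X\|/\varepsilon).$$

By Eq. (16) and $\beta\le g/(\sqrt2\kappa)$, we have $\|\sigma_{33}Z\|=O(1/\varepsilon)$. The nonlinear term of Eq. (4d) thus satisfies

$$|\langle Z\sigma_{32}a\rangle|\le\|\sigma_{33}Z\|\,\|Qa\|=O(\beta/\varepsilon^2).$$

Bounding the other remainders by Eq. (16), we obtain from Eqs. (4b), (4c), (4d) and (4a), respectively,

$$\begin{aligned}(\tilde\kappa+z)\langle Za\rangle&=-\sqrt2\kappa\langle Zb\rangle+O(\beta/\varepsilon),\\
\Omega\langle ZS\rangle&=-g\langle Za\rangle+O(\beta/\varepsilon),\\
\Omega\langle ZP\rangle&=i(\tilde\gamma+z)\langle ZS\rangle+O(\beta/\varepsilon^2),\\
(\tilde\kappa+z)\langle Zv\rangle&=-ig\langle ZP\rangle/\sqrt2+O(\beta/\varepsilon^3).\end{aligned}$$

Successive substitution gives

$$\langle Zv_j\rangle=\frac{\kappa g^2(\tilde\gamma+z)}{(\tilde\kappa+z)^2\,\Omega_j^2}\langle Zv_{j-1}\rangle+O\!\left(\frac{\|v_{j-1}\|}{\varepsilon^3}\right).\tag{24}$$

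The coefficient is nonzero in both cases. By Eq. (8), $\|v_{j-1}\|=O(\varepsilon^{-2(j-2)}\|v_1\|)$, so induction shows that the remainder is smaller than the first term by a factor $O(1/\varepsilon)$. Therefore, for large $\varepsilon$,

$$\|v_k\|\ge\frac{|\langle Zv_k\rangle|}{\|Z\|}\ge K\varepsilon^{-2(k-1)}\|v_1\|.$$

This completes the proof of Eq. (7).

*Weak light.* For $\Gamma_{21}>0$, Eq. (5) shows that $p$, $q$ and $\|a\|^2$ are $O(\varepsilon^2)$ in every cell as $\varepsilon\to0$. With $\Delta=\Delta_p=0$, Eq. (4c) reduces to $\Gamma\langle P\rangle=-ig\langle a\rangle+O(\varepsilon^2)$. Combining this with Eqs. (4a) and (4b) gives

$$\langle v_j\rangle=\frac{2C}{1+2C}\langle v_{j-1}\rangle+O(\varepsilon^2).$$

Equation (9) follows from $J_k\ge2\kappa|\langle v_k\rangle|^2$.

*Consequences and limitations.* The analysis of the first cell applies directly to the cavity of Ref. [3]. Its operating point has $\gamma=0$ and, in our notation, $\delta=-1.1g$. If the empty-cavity field is subtracted by interference with a third portion of the input, the output is proportional to $\|\tilde a\|^2$ and falls as $1/\Phi$. This change alone raises $\mathcal R$ to 100% at every cooperativity.

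With $\Gamma_{21}>0$, two resonant cells combine transparency with a $\Phi^{-2}$ decrease. For the values $C=250$ and $t/r=4$ used in Ref. [3], where $r$ is the reflection coefficient, Eq. (9) guarantees a weak-light transmission above 93%. At fixed $k$, this bound tends to one as $C\to\infty$ and $t\to1$, at the price of a higher switching threshold.

Imperfect polarizers limit the range of the effect. Suppose that each one passes $\sqrt{1-\xi^2}\,v+\xi(u+b)$ instead of $v$. The bound on $\|v\|$ behind Eq. (12) did not use the equation of motion of $b$, and $\|u+b\|\le\beta$. Hence

$$J_k\le t^2\Phi\prod_{j=1}^k\left(\xi+\frac{\Omega_0}{\Omega_j}\right)^2.\tag{25}$$

A linear term then returns at large input, with a coefficient of at most $\xi^{2k}$. To indicate the scale, take $C=10$, $\Gamma_{31}=\Gamma_{32}=\kappa/2$ and $\Gamma_{21}=0.1\kappa$, with no dephasing or detuning. The formula for $\Omega_0$ gives $\Omega_0<49\kappa$.

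Equation (7) fixes the order of the decrease, but does not assert that $dJ_k/d\Phi<0$ at every point. Like Ref. [3], our model also omits thermal excitation, further atomic levels and counter-rotating terms, which would matter at sufficiently high intensity.

## IV. Conclusions

We have shown that lambda atoms in lossy cavities can produce a complete negative response over an unbounded range of input intensities. The output of $k$ cells falls exactly as $\Phi^{-(2k-1)}$, or as $\Phi^{-(2k-2)}$ with ground-state decoherence, at any cooperativity. One cell without decoherence gives the inverse-intensity law of population trapping, and each further cell adds two powers, whether or not decoherence is present. Within the ideal model the output never exceeds $g^2/\kappa$, and a chain with ground-state relaxation can be almost transparent to faint light. These are the properties needed to protect a photon counter from continuous bright illumination. A security proof against general time-dependent attacks would require further analysis.

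## References

[1] A. Mari and J. Eisert, Phys. Rev. Lett. **108**, 120602 (2012).

[2] B. Cleuren, B. Rutten, and C. Van den Broeck, Phys. Rev. Lett. **108**, 120603 (2012).

[3] R. J. de Assis, C. J. Villas-Boas, and N. G. de Almeida, arXiv:1703.09639 (2017).

[4] E. Zeuthen, M. J. Gullans, M. F. Maghrebi, and A. V. Gorshkov, Phys. Rev. Lett. **119**, 043602 (2017).

[5] M. Guo, arXiv:2206.02418 (2022).

[6] E. Makri, H. Ramezani, T. Kottos, and I. Vitebskiy, Phys. Rev. A **89**, 031802 (2014); J. H. Vella *et al.*, arXiv:1510.08028 (2015).

[7] G. Zhang, I. W. Primaatmaja, J. Y. Haw, X. Gong, C. Wang, and C. C. W. Lim, PRX Quantum **2**, 030304 (2021).

[8] E. Arimondo, Prog. Opt. **35**, 257 (1996).

[9] D. J. Berkeland and M. G. Boshier, Phys. Rev. A **65**, 033413 (2002).

[10] M. Mücke *et al.*, Nature **465**, 755 (2010).

[11] T. G. Tiecke, J. D. Thompson, N. P. de Leon, L. R. Liu, V. Vuletić, and M. D. Lukin, Nature **508**, 241 (2014).

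[12] M. Fleischhauer and M. D. Lukin, Phys. Rev. Lett. **84**, 5094 (2000).

[13] I. Gerhardt *et al.*, Phys. Rev. Lett. **107**, 170404 (2011).

[14] C. W. Gardiner, Phys. Rev. Lett. **70**, 2269 (1993); H. J. Carmichael, Phys. Rev. Lett. **70**, 2273 (1993).

[15] G. Lindblad, Commun. Math. Phys. **48**, 119 (1976).
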